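\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\chitop}{\chi_{\rm top}}
\newcommand{\lras}{\longrightarrow}
\numberwithin{equation}{section}

\begin{document}
\title[Threefolds which do not fiber over a surface]{A short proof that the 6-sphere and Clemens threefolds do not fiber over a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Honda and Viaclovsky showed that a compact complex threefold with $b_1=b_2=0$ and non-zero Euler characteristic cannot be mapped holomorphically onto a surface. We give a short proof in two steps. A dimension count shows that any resolution of the surface is projective. An eigenvalue argument, applied to a pencil of divisors, then shows that the Euler characteristic of the threefold is zero. We use neither the classification of surfaces nor an analysis of their singularities, and we do not assume the vanishing theorem of Campana, Demailly and Peternell.
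\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the following result of Honda and Viaclovsky \cite[Theorem~1.1]{HV}.

\begin{theorem}\label{t:main}
Suppose that $Z$ is a compact connected complex threefold whose Betti numbers satisfy $b_1(Z)=b_2(Z)=0$ and $b_3(Z)\neq2$. Then no holomorphic mapping from $Z$ to a $2$-dimensional complex space is surjective.
\end{theorem}

Poincar\'e duality gives $\chitop(Z)=2-b_3(Z)$, so the last hypothesis says that the topological Euler characteristic is not zero. Call a surjective holomorphic mapping $Z\to Y$ a \emph{fibration} if its fibers are connected and $0<\dim Y<\dim Z$.

\begin{corollary}
If $Z$ is as in Theorem~\ref{t:main}, then the base of every fibration of $Z$ is a curve.
\end{corollary}

The hypotheses hold for all complex structures on $S^6$, and for all complex structures on a connected sum of $k\geq2$ copies of $S^3\times S^3$, among them the Clemens threefolds. The Calabi--Eckmann fibration $S^3\times S^3\to\PP^1\times\PP^1$ shows that the condition on $b_3$ cannot be dropped.

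\begin{remark}
Complex structures on $S^6$ have recently been constructed by Alp\"oge and Claude \cite{AC}; see also Engel \cite{Engel}. They fiber over $\PP^1$, so curves do occur as bases. Peternell \cite{Pet} uses Theorem~\ref{t:main} to study complex structures on $S^6$ of algebraic dimension zero. He also reports an error, found by Honda and Viaclovsky, in \cite[Lemma~3.2]{CDP98}. That lemma concerns fibrations over a curve and plays no role here.
\end{remark}

\begin{remark}
The proof in \cite{HV} is divided according to the algebraic dimension $a(Y)$ of the base $Y$. For $a(Y)=0$ and $a(Y)=1$, it estimates $b_2(Y)$ using the geometry of K3 surfaces and of elliptic surfaces, with a description of the possible singularities of $Y$. The idea of bounding second cohomology by the Leray sequence of an elliptic fibration is taken from that paper. We apply it only over the set of regular values, and measure the cohomology of a resolution of $Y$ modulo classes of curves. This disposes of both cases at once.

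For $a(Y)=2$, the proof in \cite{HV} quotes a theorem of Campana, Demailly and Peternell \cite[Theorem~2.1]{CDP20}; see also Lehn, Rollenske and Schinko \cite[Theorem~3.1]{LRS}. We prove the part that is needed as Proposition~\ref{p:pencil}. The strategy of twisting by a general topologically trivial line bundle and applying Riemann--Roch comes from \cite{CDP98}, as does Lemma~\ref{l:sections}. The difference lies in the main vanishing statement. In \cite{CDP20, LRS}, one shows that $H^2$ vanishes by means of higher direct images on a modification of $Z$ and a line bundle built along chains of components of reducible fibers. We show instead that $H^1$ vanishes, because it carries an endomorphism with no eigenvalue. The passage from sections on divisors to $H^1$ is modeled on the classical lemma of Enriques--Severi--Zariski.
\end{remark}

\subsection{Outline of the paper}
Section~\ref{s:pre} sets up notation and records the standard results that we use. In Section~\ref{s:constraints}, we show that $b_1(Z)=b_2(Z)=0$ forces a resolution of $Y$ to be projective; see Proposition~\ref{p:proj}. A reader who quotes \cite{CDP20}, as is done in \cite{HV}, needs essentially nothing more. In Section~\ref{s:a2}, we treat the projective case directly and finish the proof of Theorem~\ref{t:main}.

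\section{Preliminaries}\label{s:pre}

Throughout, $Z$ is a compact connected complex threefold with $b_2(Z)=0$. Vector bundles are holomorphic, and the homology and cohomology of a space have real coefficients unless others are indicated.

\subsection{The smooth part of the mapping}\label{ss:smooth}
Let $f:Z\to Y$ be a surjective holomorphic mapping onto a $2$-dimensional complex space. Passing to the reduction of $Y$ and then to the Stein factorization, we may assume that $Y$ is a reduced irreducible compact surface and that the fibers of $f$ are connected.

Let $\mu:X\to Y$ be a resolution of singularities, and let $\Gamma$ be a resolution of the graph of the meromorphic mapping $\mu^{-1}\circ f$. We take both resolutions to be isomorphisms over the smooth locus. There are projections
\begin{align*}
Z\stackrel{p}{\longleftarrow}\Gamma\stackrel{q}{\lras}X,
\end{align*}
where $q$ is surjective, and $p$ is bimeromorphic and an isomorphism over $f^{-1}(Y_{\rm reg})$. Let $\Delta\subset X$ be the union of $\mu^{-1}({\rm Sing}\,Y)$ and the set of critical values of $q$. By the theorems of Remmert and Sard, $\Delta$ is an analytic set of dimension at most one. Put
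\begin{align*}
U=X\setminus\Delta,\qquad W=q^{-1}(U),\qquad g=q|_W:W\lras U.
\end{align*}
We identify $W$ with the open set $p(W)\subset Z$, over which $p$ is an isomorphism. The mapping $g$ is a proper submersion with connected fibers onto the connected manifold $U$, so it is a differentiable fiber bundle.

\subsection{Compact surfaces}
We need two classical facts; see \cite[Section~IV.2 and Theorem~IV.6.2]{BHPV}. Here $p_g(X)=\dim H^2(X,\OO_X)$, and $b^+(X)$ is the maximal dimension of a subspace of $H^2(X)$ on which the intersection form is positive definite.

\begin{theorem}[Kodaira]\label{t:Kodaira}
Let $X$ be a smooth compact connected complex surface.
\begin{itemize}
\item[(i)] If $b_1(X)$ is even, then $b^+(X)=2p_g(X)+1$.
\item[(ii)] If $c_1(L)^2>0$ for some line bundle $L$ on $X$, then $X$ is projective.
\end{itemize}
\end{theorem}

\subsection{Bundles on $Z$}
Since $b_2(Z)=b_4(Z)=0$, the real Chern classes $c_1$ and $c_2$ of every bundle on $Z$ are zero. For a vector bundle $V$ and a line bundle $L$, the Riemann--Roch formula \cite{AS} therefore reduces to
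\begin{align}\label{e:RR}
\chi(Z,V\otimes L)=\frac12\int_Z c_3(V).
\end{align}

Let $\Lambda=H^1(Z,\OO_Z)$. Exponentiating \v Cech cocycles gives a holomorphic family of line bundles $L_\lambda$, $\lambda\in\Lambda$, with $L_{-\lambda}\simeq L_\lambda^{-1}$. By the exponential sequence, this family contains every line bundle whose integral Chern class is zero. The group $H^2(Z,\ZZ)$ is finite, so it contains a positive power of every line bundle on $Z$. Grauert's semicontinuity theorem (see \cite[Section~7]{Grauert} and \cite[Section~III.4]{BS}) shows that, for a vector bundle $V$ and a closed complex subspace $T\subset Z$, the set
\begin{align}\label{e:jump}
\{\lambda\in\Lambda \mid H^0(T,V\otimes L_\lambda)\neq0\}
\end{align}
is a closed analytic subset of $\Lambda$.

The following is a form of \cite[Proposition~1.1 and Corollary~1.3]{CDP98}. We regard effective divisors as complex subspaces of $Z$, possibly non-reduced.

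\begin{lemma}\label{l:sections}
Let $T$ be either $Z$ or a positive multiple of a prime divisor. Let $D$ be an effective divisor which meets the support of $T$ but does not contain it. Then for every vector bundle $V$ on $Z$,
\begin{itemize}
\item[(i)] $H^0(T,V(-nD))=0$ for all sufficiently large $n$;
\item[(ii)] $H^0(T,V\otimes L_\lambda)=0$ for all $\lambda$ outside a proper analytic subset of $\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Local equations of $D$ are not zero divisors on $T$. So the spaces $H^0(T,V(-nD))$ form a decreasing sequence of subspaces of the finite-dimensional space $H^0(T,V)$. By Krull's intersection theorem, a section lying in all of them vanishes near a point of $T\cap D$. It then vanishes identically, since $T$ is irreducible and has no embedded components. This proves (i).

For $n$ sufficiently divisible, $\OO_Z(-nD)$ is one of the $L_\lambda$. By (i), the analytic set \eqref{e:jump} is therefore not all of $\Lambda$, which proves (ii).
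\end{proof}

\section{Constraints on $Y$}\label{s:constraints}

In this section, we keep the notation of Subsection~\ref{ss:smooth} and show that $a(Y)=2$.

\begin{proposition}\label{p:proj}
If $b_1(Z)=b_2(Z)=0$, then the surface $X$ is projective.
\end{proposition}

\begin{proof}
We first observe that the composition
\begin{align}\label{e:comp}
H^k(X)\lras H^k(U)\stackrel{g^*}{\lras}H^k(W)
\end{align}
is zero for $k=1,2$. Indeed, if $\alpha$ is a closed $k$-form on $X$, then $p_*q^*\alpha$ is a closed current of degree $k$ on $Z$, and it coincides with $g^*\alpha$ on $W$. It is exact on $Z$ because $b_k(Z)=0$, so $g^*\alpha$ is exact on $W$.

Next we bound the kernels of the two mappings in \eqref{e:comp}. A fiber $C$ of $g$ has trivial normal bundle in $Z$, so $\deg K_C=c_1(K_Z)\cdot C=0$. Hence $C$ has genus one, and $R^1g_*\RR$ is a local system of rank $2$. The Leray sequence
\begin{align*}
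0\lras H^1(U)\stackrel{g^*}{\lras}H^1(W)\lras H^0(U,R^1g_*\RR)\lras H^2(U)\stackrel{g^*}{\lras}H^2(W)
\end{align*}
shows that $g^*$ is injective for $k=1$, and that its kernel has dimension at most $2$ for $k=2$.

The kernel of $H^k(X)\to H^k(U)$ is the image of $H^k(X,U)$, which is isomorphic to $H_{4-k}(\Delta)$ by duality \cite[Theorem~VI.8.3]{Bredon}. So this kernel is zero for $k=1$. For $k=2$, it is the subspace $N\subset H^2(X)$ spanned by the classes of the irreducible curves in $\Delta$. Since \eqref{e:comp} is zero, we conclude that
\begin{align}\label{e:count}
b_1(X)=0,\qquad \dim\big(H^2(X)/N\big)\leq2.
\end{align}

By Theorem~\ref{t:Kodaira}, we have $b^+(X)=2p_g(X)+1$, and it remains to find a line bundle with $c_1^2>0$. If $p_g(X)=0$, then every integral class of degree $2$ is the Chern class of a line bundle, and one of them has positive square because $b^+(X)=1$. If $p_g(X)>0$, then $H^2(X)$ contains a positive definite subspace of dimension $3$. By \eqref{e:count}, this subspace meets $N$ non-trivially. Thus a real linear combination of curves has positive square. Perturbing the coefficients to rational numbers and clearing denominators gives a divisor with positive square.
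\end{proof}

\section{The case $a(Y)=2$}\label{s:a2}

When $X$ is projective, we will obtain from it a meromorphic function on $Z$ with a point of indeterminacy. We begin by studying an arbitrary such function.

Let $\varphi$ be a meromorphic function on $Z$ whose divisor of zeros $H_0$ meets its divisor of poles $H_\infty$. Put $A=\OO_Z(H_\infty)$, and write $\varphi=s_0/s_\infty$, where $s_0$ and $s_\infty$ are sections of $A$ with divisors $H_0$ and $H_\infty$. For $t\in\CC$, let $H_t$ be the divisor of $s_t=s_0-ts_\infty$. Any two distinct members of the pencil $\{H_t\}_{t\in\PP^1}$ intersect exactly in the set $B=H_0\cap H_\infty$. This set is non-empty and has dimension one, because $H_0$ and $H_\infty$ have no common component.

Call an irreducible component of a member of the pencil \emph{special} if it is disjoint from $B$.

\begin{lemma}\label{l:special}
Every special component meets another prime divisor of $Z$, and there are at most countably many special components.
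\end{lemma}

\begin{proof}
We claim that each $H_t$ is connected. Consider the hypersurface
\begin{align*}
G=\{(z,t)\in Z\times\PP^1\mid z\in H_t\}.
\end{align*}
It is the union of the $2$-dimensional set $B\times\PP^1$ and the graph of $\varphi|_{Z\setminus B}$, so it is irreducible. Let $G\to R\to\PP^1$ be the Stein factorization of the projection. Then $R$ is an irreducible curve, and the fibers of $G\to R$ are the connected components of the divisors $H_t$. Fix $b\in B$. The image of $\{b\}\times\PP^1$ in $R$ is a compact curve, so it is all of $R$. Hence every connected component of $H_t$ contains $b$, which proves the claim.

Let $S$ be a special component of $H_t$. Since $H_t$ is connected and contains $B$, the surface $S$ meets another component of $H_t$. A point of intersection is a singular point of $H_t$ outside $B$, so $t$ is a critical value of the holomorphic mapping $\varphi:Z\setminus B\to\PP^1$. There are at most countably many critical values, because $\varphi$ is constant on each irreducible component of its critical set. Finally, each $H_t$ has finitely many components.
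\end{proof}

\begin{proposition}\label{p:pencil}
Suppose that $b_2(Z)=0$ and that $Z$ carries a meromorphic function whose divisors of zeros and poles meet. Then $\chitop(Z)=0$.
\end{proposition}

\begin{proof}
Let $V$ be a vector bundle on $Z$. For $\lambda\in\Lambda$ and $n\geq0$, put
\begin{align*}
F_n=V\otimes L_\lambda\otimes A^{-n}.
\end{align*}
We choose $\lambda$ so that, for every $n\geq 0$,
\begin{itemize}
\item[(a)] $H^0(Z,F_n)=0$ and $H^0(Z,K_Z\otimes F_n^*)=0$;
\item[(b)] $H^0(mS,F_n)=0$ for every special component $S$ and every $m\geq1$.
\end{itemize}
By Lemma~\ref{l:special}, these are countably many conditions. Each of them holds outside a proper analytic subset of $\Lambda$, by Lemma~\ref{l:sections}\,(ii): for (a) take $D=H_0$, and for (b) take $D$ to be another prime divisor meeting $S$. So Baire's theorem provides such a $\lambda$.

We claim that for each $t\in\PP^1$ there is an integer $n(t)$ such that
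\begin{align}\label{e:H0}
H^0(H_t,F_n)=0\quad\text{for all } n\geq n(t).
\end{align}
Write $H_t=\sum m_iS_i$, where the $S_i$ are distinct prime divisors. The natural mapping $\OO_{H_t}\to\bigoplus\OO_{m_iS_i}$ is injective, so it suffices to treat each $m_iS_i$. If $S_i$ is special, we use (b). Otherwise $S_i$ meets $B$, and we apply Lemma~\ref{l:sections}\,(i) with $D$ any other member of the pencil, noting that $\OO_Z(D)\simeq A$. This proves the claim.

Now put $E_n=H^1(Z,F_n)$. From \eqref{e:H0} and the exact sequence
\begin{align*}
0\lras F_{n+1}\stackrel{s_t}{\lras}F_n\lras F_n|_{H_t}\lras0,
\end{align*}
we see that
\begin{align}\label{e:inj}
s_t:E_{n+1}\lras E_n\quad\text{is injective for all } n\geq n(t).
\end{align}
Take $t=\infty$. The dimensions of the $E_n$ are eventually non-increasing, so there is an $n_0$ such that $s_\infty:E_{n+1}\to E_n$ is bijective for all $n\geq n_0$. Use these bijections to identify all the $E_n$ with $n\geq n_0$ with a single finite-dimensional complex vector space $E$. Multiplication by $s_0$ commutes with multiplication by $s_\infty$, so the mappings $s_0:E_{n+1}\to E_n$ all become the same endomorphism $\tau$ of $E$. For $t\in\CC$, the mapping $s_t$ becomes $\tau-t$, and this is injective by \eqref{e:inj}. Thus $\tau$ has no eigenvalue, and therefore $E=0$.

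For $n\geq n_0$, we now have $H^1(Z,F_n)=0$. By (a) and Serre duality, we also have $H^0(Z,F_n)=H^3(Z,F_n)=0$. Hence \eqref{e:RR} gives
\begin{align*}
\frac12\int_Zc_3(V)=\dim H^2(Z,F_n)\geq0.
\end{align*}
The integral equals $\chitop(Z)$ for $V=T_Z$ and $-\chitop(Z)$ for $V=T_Z^*$. It follows that $\chitop(Z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that a surjective mapping exists, and use the notation of Subsection~\ref{ss:smooth}. By Proposition~\ref{p:proj}, $X$ is projective. Choose $w\in W$, and rational functions $x_1,x_2$ on $X$ which form local coordinates centered at $g(w)$. Since $p$ is bimeromorphic, the function $q^*(x_1/x_2)$ descends to a meromorphic function $\varphi$ on $Z$. Since $g$ is a submersion, $g^*x_1$ and $g^*x_2$ are part of a coordinate system centered at $w$. So the divisors of zeros and poles of $\varphi$ both pass through $w$. Proposition~\ref{p:pencil} now gives $2-b_3(Z)=\chitop(Z)=0$, contrary to the hypothesis.
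\end{proof}

\end{document}
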